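\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title[Reparametrizations for almost all sparse compartment models]
{Identifiable reparametrizations for almost all sparse linear compartment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear compartment model on $n$ compartments, fed and measured in one of them, can have an identifiable scaling reparametrization only if its graph has at most $2n-2$ edges. Below this bound, combinatorial answers are known for special families of graphs. We give an answer for almost all graphs. For every fixed edge density $1<d<2$, with probability tending to one, a random strongly connected graph has an identifiable scaling reparametrization if and only if it contains no recycle loop: a chain of compartments in series with an edge from its end back to its start. We compute the limiting probability of this event, and show that deleting one edge from each loop repairs the model. For arbitrary graphs, we prove the subdivision conjecture of Baaijens and Draisma and the open direction of a conjecture of Meshkat and Sullivant, and we show that one subdivision per missing dimension always suffices.
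\end{abstract}

\maketitle

\section{Introduction}

A linear compartment model uses a directed graph to record how a substance moves between finitely many pools. Before fitting its rate constants to measurements, one would like to see from the graph whether the measurements determine them. We answer this question for almost all sparse graphs in the class studied by Meshkat and Sullivant \cite{MS} and by Baaijens and Draisma \cite{BD}. We also settle the two conjectures left open in \cite{BD}.

\subsection{Problem description}

Let $G=(V,E)$ be a simple directed graph, in which 2-cycles are allowed, with $V=[n]=\{1,\ldots,n\}$ and $|E|=m$. Its parameter space $\Theta_G$ consists of the $n\times n$ matrices $A=(a_{ij})$ with $a_{ij}=0$ whenever $i\neq j$ and $j\to i$ is not an edge. The model is
\[
\dot x(t)=Ax(t)+w(t)e_1,\qquad y(t)=x_1(t),
\]
with input $w$ and output $y$. We keep the setting of \cite{MS,BD}.

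\begin{as}\label{as:model}
The graph $G$ is strongly connected, and vertex $1$ is the only input and the only output. All compartments leak, so the diagonal entries of $A$ are free parameters.
\end{as}

Write $\chi_A(s)=\det(s-A)$, and let $A_1$ be $A$ without its first row and column. The input-output data determine the value of the \emph{double characteristic polynomial map} $c(A)=(\chi_A,\chi_{A_1})$. We denote the dimension of its image by $\dim G$. Rescaling $x_2,\ldots,x_n$ does not change $c(A)$, so the \emph{defect}
\[
\delta(G)=m+1-\dim G
\]
is nonnegative. An \emph{identifiable scaling reparametrization} is a rescaling of these variables by functions of the parameters, after which the new parameters are generically locally identifiable. One exists if and only if $\delta(G)=0$ \cite[Thm.~1.2]{MS}, and the problem is to classify these graphs.

There are two visible obstructions. The first is global: since $\dim G\leq 2n-1$, we need $m\leq 2n-2$. The second is local.

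\begin{de}
A \emph{recycle loop} is a directed cycle $w_1\to\cdots\to w_k\to w_1$, with $2\leq k<n$, such that $w_1,\ldots,w_{k-1}$ have out-degree one and $w_2,\ldots,w_k$ have in-degree one in $G$. Its \emph{return edge} is $w_k\to w_1$. Let $b(G)$ be the number of recycle loops that avoid vertex $1$.
\end{de}

Such a loop is entered only at $w_1$ and left only at $w_k$. Each of its vertices determines the loop, so distinct recycle loops are disjoint.

\begin{ex}\label{ex:loop}
Let $L$ be a recycle loop avoiding vertex $1$, and let $a^L$ be the product of its edge weights. Every other cycle that meets $L$ contains the whole path $(w_1,\ldots,w_k)$. Expanding the determinants by cycles, we see that $c(A)$ depends on the return edge and the diagonal entries along $L$ only through
\[
(s-a_{w_1w_1})\cdots(s-a_{w_kw_k})-a^L .
\]
Over $\CC$ this polynomial splits into linear factors. Hence deleting the return edge leaves the image of $c$ unchanged, and the graph remains strongly connected. In particular, $\delta(G)\geq b(G)$.
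\end{ex}

\subsection{Previous work}

Structural identifiability goes back to Bellman and \r{A}str\"om \cite{BA}. Meshkat and Sullivant \cite{MS} showed that inductively strongly connected graphs with $2n-2$ edges have defect zero. Baaijens and Draisma \cite{BD} extended this to graphs with a nontrivial ear decomposition, and expressed the general condition as the generic rank of a symbolic matrix. Recycle loops of length two are among their examples. The effect of changing leaks, inputs and outputs is studied in \cite{MSE,BM}. Classifications are available for bidirected trees with one input and one output \cite{BGMSS} and for directed cycles \cite{ACD}. The survey \cite{MSh} asks for classifications beyond these two families.

Our proof borrows ideas from two other subjects. Exposing a random graph one vertex at a time, and treating a corank as a random walk with negative drift, is the method of Costello, Tao and Vu \cite{CTV}. A description of the corank of sparse adjacency matrices by small substructures is given in \cite{GKSS}. Bounding the number of additions that fail to raise a generic rank is a technique from the rigidity of random graphs \cite{LNPR}; see \cite{Pel} for the threshold in the sparse case. In our problem a new compartment brings only two new coefficients, but it may bring many more edges. Its parameters must then be read from coefficients that the old model left unused, and Section~\ref{sec:robust} shows that this is possible.

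\subsection{Organization of this paper}

Let $D(N,p)$ be the random directed graph on $[N]$ in which each edge is present independently with probability $p$. For $d>1$, let $\theta=\theta(d)\in(0,1)$ satisfy $1-\theta=e^{-d\theta}$. With high probability (w.h.p.), that is, with probability tending to one as $N\to\infty$, the largest strong component of $D(N,d/N)$ has
\begin{equation}\label{eq:size}
n=(\theta^2+o(1))N\ \text{ vertices and }\ m=(d\theta^2+o(1))N\ \text{ edges}
\end{equation}
\cite{Kar,PP}. Given its vertex set and its number of edges, this component is uniformly distributed over all strongly connected graphs. It is therefore a typical strongly connected graph with $m/n\approx d$. Our main result says that such a graph has no obstructions other than the two above.

\begin{thm}\label{thm:main}
Fix $1<d<2$. Let $G$ be the largest strong component of $D(N,d/N)$, with a uniformly chosen vertex as its input-output compartment. Then w.h.p.
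\[
\delta(G)=b(G),
\]
and w.h.p.\ $G$ has an identifiable scaling reparametrization if and only if it has no recycle loop. The probability that it has such a reparametrization tends to $e^{-\mu}$, where
\[
\mu=\frac{d^2\theta^2(1-\theta)^2}{1-d(1-\theta)^2}.
\]
\end{thm}

For $d>2$ the probability tends to zero by \eqref{eq:size}, so it jumps at $d=2$; see Table~\ref{tab}. Recycle loops can be found in linear time. Example~\ref{ex:loop} also shows what to do when they occur.

\begin{table}[ht]
\begin{tabular}{@{}lcccccc@{}}\toprule
$d$ & $1.1$ & $1.25$ & $1.5$ & $1.75$ & $d\uparrow2$ & $d>2$\\ \midrule
probability & $0.904$ & $0.845$ & $0.835$ & $0.861$ & $0.892$ & $0$\\ \bottomrule
\end{tabular}
\medskip
\caption{Limiting probability of an identifiable scaling reparametrization}
\label{tab}
\end{table}

\begin{cor}
In Theorem~\ref{thm:main}, w.h.p.\ deleting all return edges from $G$ gives a graph that has an identifiable scaling reparametrization and the same image of $c$ over $\CC$.
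\end{cor}

A graph of defect zero also gives a generically locally identifiable model, with no rescaling, when exactly one compartment leaks \cite{MSE}.

Section~\ref{sec:basic} describes the image and the kernel of the differential of $c$. In Section~\ref{sec:constructions} we study how the defect changes when a graph is enlarged. This yields the following theorem, which holds for every graph. An \emph{exchange} is a pair of edges $1\to i$, $i\to1$. To \emph{collapse} it is to identify $1$ with $i$, discarding these two edges and merging parallel ones.

\begin{thm}\label{thm:conj}
Let $G$ satisfy Assumption~\ref{as:model}.
\begin{enumerate}
\item[(a)] Subdividing an edge of $G$ never increases the defect.
\item[(b)] If $\delta(G)>0$, then subdividing a suitable edge decreases the defect.
\item[(c)] If $G'$ arises from $G$ by collapsing an exchange and has $m-2$ edges, then $\delta(G)\leq\delta(G')$.
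\end{enumerate}
\end{thm}

Part (a) proves the conjecture in \cite[\S4.2]{BD}. Part (c) proves one direction of \cite[Conj.~6.6]{MS}; the other was disproved in \cite{BD}. By (b), at most $\delta(G)$ subdivisions repair any model. This bound is sharp whenever $\dim G=2n-1$, because a subdivision lowers $m-2n$ by one.

In Section~\ref{sec:kernel} we show that, in a sparse graph, kernel vectors of small support come from recycle loops. Section~\ref{sec:random} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conclusions} lists open problems.

\section{Identifiable scaling reparametrizations}\label{sec:basic}

All dimensions may be computed over $\CC$. We call $A\in\Theta_G$ \emph{generic} if its $m+n$ free entries are algebraically independent over $\mathbb{Q}$. Let $P_k\subseteq\CC[s]$ be the space of polynomials of degree less than $k$. A product of two spaces of polynomials means the span of all products. An \emph{in-tree} is a tree whose edges point towards its root; out-trees are defined dually.

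\begin{lem}\label{lem:cyclic}
If a graph $G$ has a spanning in-tree with root $j$ and $A\in\Theta_G$ is generic, then $e_j^T,e_j^TA,\ldots,e_j^TA^{n-1}$ are linearly independent.
\end{lem}
\begin{proof}
Independence is an open condition, so we may assume that $G$ is the tree. Then $A$ is triangular, with distinct eigenvalues $a_{xx}$. The $j$-th entry of the eigenvector for $a_{xx}$ is the product of $a_{yz}/(a_{xx}-a_{yy})$ over the edges $z\to y$ of the path from $x$ to $j$. These entries are nonzero, so the claim follows from Vandermonde's determinant.
\end{proof}

Now let $G$ be strongly connected and $A$ generic. The eigenvalues of $A$ are distinct. By the lemma and its transpose, $e_1$ is a cyclic vector, and no left or right eigenvector has a zero entry; compare \cite[\S3.2]{BD}. Put
\[
\chi=\chi_A,\qquad u=e_1^T\adj(s-A),\qquad v=\adj(s-A)e_1,
\]
so that
\begin{equation}\label{eq:uv}
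uA=su-\chi e_1^T,\qquad Av=sv-\chi e_1 .
\end{equation}
At each eigenvalue, $u$ and $v$ evaluate to a nonzero left and right eigenvector. Hence $u_1,\ldots,u_n$ and $v_1,\ldots,v_n$ are bases of $P_n$, and all these polynomials are coprime to $\chi$.

The \emph{transfer function} $H_A=e_1^T(s-A)^{-1}e_1=\chi_{A_1}/\chi$ has derivative $uCv/\chi^2$ in the direction $C$. Define
\begin{align*}
T&=\{uCv\mid C\in\Theta_G\}\subseteq P_{2n-1},\\
K&=\{X\in\CC^{n\times n}\mid X_{1i}=X_{i1}=X_{ii}=0\text{ for all } i,\ [X,A]\in\Theta_G\}.
\end{align*}
The criterion of \cite{BD} says that $\delta(G)=0$ if and only if $K=0$. We need a quantitative form.

\begin{prop}\label{prop:TK}
We have $\dim T=\dim G$ and $\dim K=\delta(G)$. For $X\in K$, the derivatives of $\chi$, $H_A$, $u$, $v$ in the direction $[X,A]$ are $0$, $0$, $-uX$, $Xv$.
\end{prop}
\begin{proof}
Since $\chi$ is monic and coprime to $\chi_{A_1}=v_1$, the differentials of $c$ and $H$ have the same kernel. This gives $\dim T=\dim G$. If $X$ has zero first row and column, the four derivatives follow by conjugating $A$ with $\exp(tX)$.

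The map $X\mapsto[X,A]$ is injective on this $(n-1)^2$-dimensional space of matrices, because $e_1$ is cyclic. The map $C\mapsto uCv$ sends $\CC^{n\times n}$ onto $P_{2n-1}$, so its kernel also has dimension $(n-1)^2$ and consists of exactly these commutators. Diagonal matrices $X$ always satisfy $[X,A]\in\Theta_G$. Therefore $\dim T=m+n-(n-1)-\dim K$.
\end{proof}

\section{Properties and constructions}\label{sec:constructions}

We bound the dimension of a larger model by letting its new rates become very large or very small.

\subsection{Fast rates}

Consider the closure of the set of points $[\chi_A:\chi_{A_1}]$, $A\in\Theta_G$, in the projective space of pairs of polynomials. It is irreducible of dimension $\dim G$. It is not contained in the hyperplane where the first polynomial has degree less than $n$, so its intersection with that hyperplane has dimension at most $\dim G-1$. We reach this hyperplane by the classical quasi-steady-state limit.

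\begin{lem}\label{lem:contract}
Let $x\neq1$ have exactly one outgoing edge, or exactly one incoming edge, and let $G'$ be obtained by contracting that edge. If no loops or parallel edges arise, then $\delta(G)\leq\delta(G')$.
\end{lem}
\begin{proof}
After transposing, we may assume that the edge is $x\to l$. Given $A'\in\Theta_{G'}$, define $A\in\Theta_G$ by $a_{lx}=-a_{xx}=1/\eps$, taking all other parameters from $A'$. In the Schur complement of the entry $s+1/\eps$ of $s-A$, the weight of each edge into $x$ is divided by $1+\eps s$ and redirected to $l$. Hence $\eps\,c(A)\to c(A')$ as $\eps\to0$. So $\dim G\geq\dim G'+1$, while $G$ has one edge more than $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
(a) Apply Lemma~\ref{lem:contract} to the subdividing vertex.

(b) For an edge $e=(j\to i)$, consider the walks formed by a shortest path from $1$ to $j$, the edge $e$, and a shortest path from $i$ to $1$. Let $\phi_e(A)$ be the sum of their weight monomials.

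We first show that $m-n+1$ of the $\phi_e$ are algebraically independent. Give the edges generic lengths close to one. Let $O_j,O'_j\in\mathbb{Z}^E$ be the indicator vectors of the now unique shortest paths from $1$ to $j$ and from $j$ to $1$. The initial monomial of $\phi_e$ has exponent $W_e=O_j+e+O'_i$. Each nonzero $O_i+O'_i$ equals $W_e$ for the last edge $e$ of $O_i$. A directed cycle $C$ satisfies
\[
\sum_{e\in C}W_e=C+\sum_{i\in C}(O_i+O'_i).
\]
So the $W_e$ span the cycle space, which has dimension $m-n+1$, as required.

At a generic $A$, the common kernel of the $d\phi_e$ therefore has dimension at most $2n-1$. It thus consists of the matrices $\Lambda+[\Lambda',A]$ with $\Lambda,\Lambda'$ diagonal. Such a matrix lies in $\ker d_Ac$ only if $\Lambda=0$, since $d\chi$ is injective on diagonal matrices; this can be checked at a diagonal $A$. As $\dim\ker d_Ac=n-1+\delta(G)>n-1$, there is an edge $e=(j\to i)$ such that $A\mapsto(H_A,\phi_e)$ has rank $\dim G+1$.

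Subdivide $e$ by a vertex $x$, and put $a_{xj}=a_{ij}$ and $a_{xx}=-a_{ix}=1/\eps$. Let $R(s)$ be the resolvent of $A$ with the entry $a_{ij}$ set to zero. The new transfer function is
\[
H'=R_{11}+\frac{a_{ij}R_{1i}R_{j1}}{1-\eps s-a_{ij}R_{ji}}.
\]
It has a simple pole at $s=1/z$, where $z=\eps+O(\eps^2)$ is analytic in $(A,\eps)$. For some $k$ the numerator is $s^{-k}(\phi_e+O(1/s))$, so the residue is $r=-z^{k-1}(\phi_e+O(z))$. Record $H'$ by its values at sufficiently many fixed points. For $\eps\neq0$, the triple $(H',z,r/z^{k-1})$ is locally a function of the new characteristic polynomials. It extends analytically to $\eps=0$ with value $(H_A,0,-\phi_e)$, and there it has rank $\dim G+2$. So one new edge raises the dimension by at least two.

(c) Let the exchange be with vertex $2$, and fix $\omega\neq0,1$. Let $M\colon\CC^n\to\CC^{n-1}$ send $e_1$ and $e_2$ to the basis vector of the merged vertex, and let $L\colon\CC^{n-1}\to\CC^n$ send that vector to $\omega e_1+(1-\omega)e_2$. Both fix the other basis vectors. Then $ML=I$, and $\Pi=I-LM$ is a projection of rank one that lies in $\Theta_G$.

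Every $A'\in\Theta_{G'}$ is of the form $MA^0L$ with $A^0\in\Theta_G$. Put $A=A^0-\Pi/\eps$. In a basis adapted to $\Pi$ one sees that $\eps\chi_A\to\chi_{A'}$ and $(s-A)^{-1}\to L(s-A')^{-1}M$. Hence $\eps\,c(A)\to(\chi_{A'},\omega\chi_{A'_1})$. These limits form a family of dimension $\dim G'+1$ in the hyperplane, so $\dim G\geq\dim G'+2$.
\end{proof}

\subsection{Slow rates}

Fix a generic $A\in\Theta_G$, and let $G^+$ be a larger graph. The coefficients of its transfer function $H^+$ at $s=\infty$ are polynomials in the coefficients of its two characteristic polynomials. So at any parameter value, the derivatives of $H^+$ span a space of dimension at most $\dim G^+$. The same bound holds for limits of rescaled derivatives along a family of parameter values.

\begin{lem}\label{lem:vertex}
Let $G^+$ be $G$ with a new vertex that has in-neighbours $j_1,\ldots,j_a$ and out-neighbours $i_1,\ldots,i_b$, where $a,b\geq1$. Let $f_1,\ldots,f_{a+b-1}$ be the polynomials
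\begin{equation}\label{eq:f}
u_{i_1}v_{j_1},\ u_{i_1}v_{j_2},\ \ldots,\ u_{i_1}v_{j_a},\ u_{i_2}v_{j_1},\ \ldots,\ u_{i_b}v_{j_1}.
\end{equation}
If they are linearly independent modulo $(s-\lambda)T$ for some $\lambda$ with $f_1(\lambda)\neq0$, then $\delta(G^+)\leq\delta(G)$.
\end{lem}
\begin{proof}
Give the new vertex diagonal entry $\lambda$, incoming weights $\alpha$ and outgoing weights $\eps\beta$. Then
\[
H^+=H_A+\eps\,\frac{(u\beta)(\alpha^Tv)}{(s-\lambda)\chi^2}+O(\eps^2).
\]
Differentiate at $\alpha=e_{j_1}$, $\beta=e_{i_1}$, divide the derivatives with respect to $\alpha,\beta,\lambda$ by $\eps$, and let $\eps\to0$. After multiplication by $(s-\lambda)^2\chi^2$ we obtain $(s-\lambda)^2T$, the polynomials $(s-\lambda)f_k$, and $f_1$. By hypothesis these span a space of dimension $\dim G+a+b$.
\end{proof}

\begin{lem}\label{lem:ear}
Let $G^+$ be $G$ with a path $j\to y\to x\to i$ through two new vertices. Suppose that for some $X\in K$ the rational function
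\[
g=(Xv)_j/v_j-(uX)_i/u_i
\]
is not constant. Then $\delta(G^+)\leq\delta(G)-1$.
\end{lem}
\begin{proof}
Put $f=u_iv_j$. Choose $\lambda,\lambda'$ that are not roots of $f$, with $g(\lambda)\neq g(\lambda')$, as the new diagonal entries. If the three new weights have product $\eps\alpha$, then
\[
H^+=H_A+\eps\,\frac{\alpha f}{q\chi^2}+O(\eps^2),\qquad q=(s-\lambda)(s-\lambda').
\]
By Proposition~\ref{prop:TK}, in the direction $[X,A]$ the derivatives of $H_A$ and $\chi$ vanish and that of $f$ is $gf$. Differentiate at $\alpha=1$ in this direction and with respect to $\alpha,\lambda,\lambda'$, divide by $\eps$, and let $\eps\to0$. Up to the factor $\chi^{-2}$ we obtain
\[
\frac{gf}{q},\qquad\frac fq,\qquad\frac{f}{(s-\lambda)q},\qquad\frac{f}{(s-\lambda')q}.
\]
Their principal parts at $\lambda$ and $\lambda'$ are linearly independent, whereas $T$ consists of polynomials. Thus three new edges raise the dimension by at least four.
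\end{proof}

\subsection{Adding a compartment to a robust graph}\label{sec:robust}

We now show that the hypothesis of Lemma~\ref{lem:vertex} holds for nearly all choices of neighbours, as long as $\dim G$ is not close to $2n$. For a finite-dimensional space $F\subseteq\CC[s]$, put
\[
Q(F)=\{f\mid f\in(s-\lambda)T+F\text{ for all but finitely many }\lambda\in\CC\}.
\]
For fixed $f$ the condition on $\lambda$ is constructible. So if $f\notin Q(F)$, it holds for only finitely many $\lambda$. The next lemma, in the spirit of Kronecker's theory of pencils, says that $Q(F)$ is almost contained in $T$ and almost invariant under multiplication by $s$.

\begin{lem}\label{lem:Q}
For all $k\geq1$ we have $\dim(T+P_kQ(F))\leq\dim T+k\dim F$.
\end{lem}
\begin{proof}
The space $Q=Q(F)$ lies in $T+sT+F$ and so has finite dimension. Fix $\lambda$ with $Q\subseteq(s-\lambda)T+F$, and put $Q_0=\{t\in T\mid(s-\lambda)t\in Q\}$. Then $\dim Q_0\geq\dim Q-\dim F$. For $t\in Q_0$ and almost all $\lambda'$,
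\[
(\lambda'-\lambda)t=(s-\lambda)t-(s-\lambda')t\in(s-\lambda')T+F,
\]
so $Q_0\subseteq Q$. Write $Q=Q_0\oplus Q_1$, where $\dim Q_1\leq\dim F$. Since $sQ_0\subseteq Q_0+Q_1$, induction on $k$ gives $P_kQ\subseteq Q_0+P_kQ_1\subseteq T+P_kQ_1$.
\end{proof}

\begin{de}
Let $h\geq1$. A graph is \emph{$h$-robust} if, for every $Z\subseteq V$ with $h|Z|<n$, some strong component of $G-Z$ has at least $n-h|Z|$ vertices.
\end{de}

We use the confluent flow theorem of Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram and Vetta, in the case of unit demands.

\begin{thm}[\cite{CKL}]\label{thm:flow}
Suppose that every vertex of a directed graph can send one unit of splittable flow to a set $J$ of sinks, with total flow at most $C$ through each vertex. Then there is a spanning forest of in-trees, rooted at the vertices of $J$, each with at most $(1+\ln|J|)C$ vertices.
\end{thm}

\begin{lem}\label{lem:krylov}
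Let $G$ be $h$-robust and put $\ell=h(1+\ln n)$. If $\emptyset\neq J\subseteq V$ and $k\geq\ell n/|J|$, then $\sum_{j\in J}P_kv_j$ and $\sum_{j\in J}P_ku_j$ have dimension at least $n$.
\end{lem}
\begin{proof}
Put $C=hn/|J|$. We claim that for every $Z\subseteq V$, at most $C|Z|$ vertices have all their paths to $J$ meeting $Z$. If $h|Z|\geq|J|$ this is trivial. Otherwise the large component of $G-Z$ meets $J$, and there are at most $h|Z|$ such vertices.

By the max-flow min-cut theorem, Theorem~\ref{thm:flow} applies, and it gives trees with at most $k$ vertices. Set all other edge weights to zero and apply Lemma~\ref{lem:cyclic} to each tree. This shows that the vectors $e_j^TA^i$ with $j\in J$ and $0\leq i<k$ span $\CC^n$, and the same is then true for generic $A$. By \eqref{eq:uv} we have $s^iv_j\equiv e_j^TA^iv$ modulo $\chi$, so these polynomials span $\CC[s]/(\chi)$. For $u$, reverse all edges.
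\end{proof}

\begin{prop}\label{prop:add}
Fix $0<\eta<1$. Let $G$ be $h$-robust with $n\geq2$ and $\dim G\leq(2-\eta)n$, and let $a,b\geq1$ with $a+b\leq R$. Choose $j_1,\ldots,j_a,i_1,\ldots,i_b\in V$ independently and uniformly. With probability $1-O_\eta((hR\log n)^2/n)$, the $j$'s are distinct, the $i$'s are distinct, and the graph $G^+$ of Lemma~\ref{lem:vertex} satisfies $\delta(G^+)\leq\delta(G)$.
\end{prop}
\begin{proof}
With $\ell$ as above, put
\[
k_2=\Bigl\lceil\frac{\eta n}4\Bigr\rceil,\quad
M_2=\Bigl\lceil\frac{\ell n}{k_2}\Bigr\rceil,\quad
k_1=\Bigl\lfloor\frac{\eta n}{4M_2(R+1)}\Bigr\rfloor,\quad
M_1=\Bigl\lceil\frac{\ell n}{k_1}\Bigr\rceil .
\]
We may assume that $k_1\geq1$ and $n>2/\eta$, as the bound is trivial otherwise. Then $M_2=O_\eta(\ell)$ and $M_1=O_\eta(\ell^2R)$.

Call $i$ \emph{exceptional} if there is a space $F$ of dimension at most $R$ for which $J=\{j\mid u_iv_j\in Q(F)\}$ has at least $M_1$ elements. In that case $Y=\sum_{j\in J}P_{k_1}v_j$ has codimension less than $k_1$ in $P_{n+k_1-1}$, by Lemma~\ref{lem:krylov}. Also $u_iY\subseteq P_{k_1}Q(F)$. Lemma~\ref{lem:Q} now gives
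\[
\dim(T+u_iP_n)\leq\dim T+k_1(R+1).
\]
Suppose that $I$ is a set of $M_2$ exceptional vertices. Then
\[
\dim\sum_{i\in I}u_iP_n\leq(2-\eta)n+\eta n/4.
\]
On the other hand, this space equals $P_{n-k_2+1}\sum_{i\in I}P_{k_2}u_i$. Multiplying a nonzero space by $P_l$ raises its dimension by at least $l-1$, as one sees from degrees. So by Lemma~\ref{lem:krylov} the dimension is at least $2n-k_2$, a contradiction. Hence fewer than $M_2$ vertices are exceptional. The same holds with the roles of $u$ and $v$ interchanged.

With probability at least $1-2M_2/n$, neither $i_1$ nor $j_1$ is exceptional in the respective sense. Reveal the other neighbours in the order \eqref{eq:f}. Given the earlier choices, the probability that $f_k\in Q(\langle f_1,\ldots,f_{k-1}\rangle)$ is at most $M_1/n$. If this never happens, the $f_k$ are independent modulo $(s-\lambda)T$ for almost all $\lambda$. In particular no neighbour is repeated, and Lemma~\ref{lem:vertex} applies. The total probability of failure is at most $(2M_2+RM_1)/n$.
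\end{proof}

\section{The kernel of the differential map}\label{sec:kernel}

Proposition~\ref{prop:add} keeps the defect from growing. To make it decrease by Lemma~\ref{lem:ear}, we need to know which kernel vectors can be confined to a few vertices. In this section $G$ is strongly connected and $A$ is generic.

\subsection{Solutions with small support}

By a \emph{solution} we mean a matrix $X$ with zero diagonal and $[X,A]\in\Theta_G$; vertex $1$ plays no role here. Let $\Omega$ be the set of nonzero positions of $X$, let $I$ and $J$ index its nonzero rows and columns, and call $S=I\cup J$ its \emph{support}. A position $(i,j)$ is an \emph{edge position} if $j\to i$ is an edge. At every other off-diagonal position we have the equation
\begin{equation}\label{eq:X}
(a_{jj}-a_{ii})X_{ij}+\sum_{k:\,j\to k}X_{ik}a_{kj}-\sum_{k:\,k\to i}a_{ik}X_{kj}=0 .
\end{equation}

\begin{lem}\label{lem:walk}
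Let $X$ be a solution and $(i,j)\in\Omega$.
\begin{enumerate}
\item[(a)] There is an edge position $(i',j')\in\Omega$, with a path from $j$ to $j'$ inside $J$ and a path from $i'$ to $i$ inside $I$.
\item[(b)] If $i\to w$ and $w\notin I$, then $w=j$ or $w$ has two in-neighbours in $S$. Dually, if $w\to j$ and $w\notin J$, then $w=i$ or $w$ has two out-neighbours in $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Call the positions in the two sums of \eqref{eq:X} the predecessors of $(i,j)$. Let $\Omega'\subseteq\Omega$ consist of the positions from which no edge position can be reached by repeatedly passing to predecessors in $\Omega$. The equations indexed by $\Omega'$ form a square homogeneous system in the entries indexed by $\Omega'$. Its determinant is nonzero for diagonal $A$ with distinct entries, and hence for generic $A$. So $\Omega'=\emptyset$.

(b) Suppose $w\neq j$. If $j\to w$, then $i$ and $j$ are two in-neighbours. Otherwise the equation at $(w,j)$ reads $\sum_{k\to w}a_{wk}X_{kj}=0$, and it must have a second nonzero term.
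\end{proof}

Each recycle loop $L=(w_1,\ldots,w_k)$ carries a nonzero solution $X_L$. Indeed, let $X$ vanish outside the $\binom k2$ positions $(w_a,w_b)$ with $a<b$. By the degree conditions, $[X,A]$ vanishes outside the positions $(w_a,w_b)$ with $a\leq b$. Since $(w_1,w_k)$ is an edge position, only $\binom k2-1$ equations remain.

\begin{de}
A directed path is \emph{thin} if all its vertices except the last have out-degree one in $G$, or all except the first have in-degree one. A single vertex is a thin path. For $M\leq n$, we call $G$ \emph{$M$-sparse} if, for any $y\geq1$ disjoint thin paths with at most $M$ vertices in total, fewer than $25y/24$ edges outside the paths join end vertices of the paths.
\end{de}

\begin{prop}\label{prop:small}
If $G$ is $M$-sparse, then every solution with $|S|\leq M/3$ is a linear combination of the $X_L$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:walk}(a), both indices of a position in $\Omega$ lie in the same connected component of the induced graph $G[S]$. All nonzero terms of one equation \eqref{eq:X} then belong to a single component. So $X$ is a sum of solutions with connected support, and we may assume that $X\neq0$ and that $G[S]$ is connected.

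Let $S'$ be the set of vertices outside $S$ with two in-neighbours or two out-neighbours in $S$. Then $|S'|<2|S|$, for otherwise some $3|S|$ vertices would span at least $4|S|$ edges. Hence $\Sigma=G[S\cup S']$ has at most $M$ vertices. By Lemma~\ref{lem:walk}(b),
\begin{equation}\label{eq:closed}
\text{$\Sigma$ contains all out-neighbours of $I$ and all in-neighbours of $J$.}
\end{equation}
Together with Lemma~\ref{lem:walk}(a), this shows that each vertex of $S$ has an incoming and an outgoing edge in $\Sigma$. Thus $\Sigma$ is connected, with all total degrees at least two. Put $x=|E(\Sigma)|-|V(\Sigma)|\geq0$. Since $|E(\Sigma)|\geq|S|-1+2|S'|$, we have $|S'|\leq x+1$.

Suppose first that $x\geq1$. Let $W$ consist of $S'$ and the vertices of degree at least three in $\Sigma$, so that $1\leq|W|\leq4x$. Then $\Sigma-W$ is a disjoint union of at most $|W|+x\leq5x$ directed paths. Let $(q_1,\ldots,q_l)$ be one of them. By \eqref{eq:closed}, any subpath that lies in $I$, or lies in $J$, is thin.

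If there is no index $a$ with $q_a\in I$ and $q_{a+1}\notin I$, then the path consists of a part in $J$ followed by a part in $I$. If there is such an index, then $(q_a,q_{a+1})\in\Omega$ by Lemma~\ref{lem:walk}(b). By Lemma~\ref{lem:walk}(a), some walk from $q_{a+1}$ to $q_a$ runs first in $J$ and then in $I$. It must begin with $q_{a+1},\ldots,q_l$ and end with $q_1,\ldots,q_a$. In both cases the path splits into at most four thin paths.

Counting the vertices of $W$ as paths, we have partitioned $V(\Sigma)$ into $y\leq24x$ thin paths. The remaining $y+x\geq25y/24$ edges of $\Sigma$ join their end vertices, which contradicts sparsity.

So $x=0$, all degrees in $\Sigma$ equal two, and $|S'|\leq1$. A vertex of $S'$ would be the only one whose in-degree and out-degree differ. Hence $S'=\emptyset$ and $\Sigma=G[S]$ is a directed cycle. Some edge of $G$ leaves it, so by \eqref{eq:closed} one of its vertices is not in $I$. Take any such vertex, and label the cycle $w_1,\ldots,w_k$ so that it is $w_k$.

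We claim that $X_{w_aw_b}=0$ for $a\geq b$. This holds for $a=k$, and it follows by downward induction on $a$ from the equations at $(w_{a+1},w_b)$ with $b<a$. Consequently $(w_1,w_k)$ is the only edge position in $\Omega$. This determines $w_k$, so $w_k$ is the only vertex of the cycle outside $I$. Dually, $w_1$ is the only one outside $J$. By \eqref{eq:closed}, the cycle is a recycle loop $L$. Finally, Lemma~\ref{lem:walk}(a) shows that a solution of this triangular shape is determined by its entry at $(w_1,w_k)$. Thus $X$ is a multiple of $X_L$.
\end{proof}

\subsection{Removing the other solutions}

\begin{prop}\label{prop:drop}
Let $G$ be $M$-sparse, let vertex $1$ lie on no recycle loop, and suppose that $\delta(G)>b(G)$. Then for at least $Mn/9$ pairs $(j,i)$, adding a path from $j$ to $i$ through two new vertices decreases the defect.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:TK}, there is an $X\in K$ outside the span of the $X_L$. Put $\sigma_j=(Xv)_j/v_j$, $\tau_i=(uX)_i/u_i$ and $\gamma=M/(9n)$. Suppose that the claim fails. By Lemma~\ref{lem:ear}, $\sigma_j-\tau_i$ is then constant for more than $(1-\gamma)n^2$ pairs. Sort these functions into classes modulo constants. One class must contain all but $\gamma n$ of the $\sigma_j$, and then it also contains all but $2\gamma n$ of the $\tau_i$. Let $\sigma$ be a member of this class. It has no pole at an eigenvalue of $A$, so $\sigma(A)$ is defined.

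If $\sigma_j=\sigma+\kappa$ with $\kappa$ constant, then $e_j^T(X-\sigma(A)-\kappa)v(\lambda)=0$ for each eigenvalue $\lambda$. These vectors $v(\lambda)$ form a basis, so row $j$ of $X-\sigma(A)$ vanishes off the diagonal. The same holds for column $i$ if $\tau_i-\sigma$ is constant.

Since $\sigma(A)$ commutes with $A$, the off-diagonal part $X'$ of $X-\sigma(A)$ is a solution. Its support has size at most $3\gamma n=M/3$. By Proposition~\ref{prop:small} it is a combination of the $X_L$, and in particular $X'e_1=0$. As $Xe_1=0$, we get $\sigma(A)e_1\in\CC e_1$. But $e_1$ is cyclic, so $\sigma(A)$ is scalar and $X=X'$, a contradiction.
\end{proof}

\section{Random graphs}\label{sec:random}

Fix $1<d<2$ and put $p=d/N$. Let $D_t$ be the subgraph of $D(N,p)$ induced on $[t]$, and let $\Gamma_t$ be its largest strong component, with ties broken by the least label. It has $n_t$ vertices and $m_t$ edges. We follow the defect of $\Gamma_t$ from the time $t_0=d_0N/d$, where $1<d_0<d$, up to $t=N$. Constants may depend on $d$ and $d_0$, and we omit rounding.

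\subsection{The giant component}

For $Z\subseteq[t]$, let $\Gamma_t^Z$ be the largest strong component of $D_t-Z$. Let $B^-$ and $B^+$ be the sets of vertices that reach it, and are reached from it, in $D_t-Z$. Write $\theta_t=\theta(tp)$. For $t_0\leq t\leq N$, the number $tp(1-\theta_t)=tp\,e^{-tp\theta_t}$ is bounded by a constant less than one. So there is a $\rho<1$ such that, for all small $\eps>0$,
\begin{equation}\label{eq:rho}
tp(1-\theta_t+\eps)\leq\rho,\qquad tp\,e^{-tp(\theta_t-\eps)}\leq\rho .
\end{equation}

\begin{lem}\label{lem:giant}
For each small $\eps>0$ there are $\gamma,C>0$ such that the following event $\calE$ has probability $1-O(N^{-5})$. All degrees are at most $C\log N$, and for all $t_0\leq t\leq N$ and $Z\subseteq[t]$ with $|Z|\leq\gamma N$:
\begin{enumerate}
\item[(a)] $|\Gamma_t^Z|\geq\gamma N$, and $|B^-|$ and $|B^+|$ differ from $\theta_tt$ by at most $\eps t$;
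\item[(b)] $\Gamma_t$ is the only strong component of $D_t$ with more than $C\log N$ vertices;
\item[(c)] $|\Gamma_t\setminus\Gamma_t^Z|\leq C|Z|\log(eN/|Z|)$ if $Z\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
The degree bound follows from Chernoff's inequality.

(a) Fix $t$ and $Z$, and put $t'=t-|Z|$. For small $\gamma$ we have $t'p\geq(1+d_0)/2$. Choose $\beta\in(0,1)$ with $(1-\beta)^2(1+d_0)/2>1$. As in \cite{KS}, run a depth-first search on $D_t-Z$, querying only edges to unvisited vertices, until $\beta t'$ vertices have been visited. If the stack then has fewer than $\beta^2t'$ vertices, at least $\beta(1-\beta)^2t'^2$ queries have found at most $\beta t'$ edges. This has probability $e^{-\Omega(N)}$. The stack is a directed path, and no backward pair along it has been queried. So with probability $1-e^{-\Omega(N)}$ an edge leads from its last third to its first third. This gives a cycle of length at least $\beta^2t'/3$.

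The set of vertices reaching a given vertex has exactly $k$ elements with probability at most $\PP(\Bin(t'-1,1-(1-p)^k)=k-1)$, as one sees by exploring it \cite{Kar}. If $k\geq\beta^2t'/3$ and $|k-\theta_tt|>\eps t$, and $\gamma$ is small, then the mean of this binomial differs from $k$ by $\Omega(N)$. The probability is then $e^{-\Omega(N)}$. The same holds with edges reversed. These exponents do not depend on $\gamma$, so for small $\gamma$ we can take a union bound over $t$ and $Z$.

(b), (c) Fix $t$, $Z$ and $x\notin Z$, and let $B$ be the set of vertices reaching $x$ in $D_t-Z$. Finding $B$ inspects only edges that end in $B$. So given $B$ with $|B|\geq(\theta_t-\eps)t$, the graph $D_t-B$ is a binomial random graph of mean out-degree at most $\rho$. Let $Z'$ be a set of its vertices and $y\geq2|Z'|/(1-\rho)$. The probability that at least $y$ vertices reach $Z'$ in $D_t-B$ is at most
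\[
\PP\bigl(\Bin(y(t-|B|),p)\geq y-|Z'|\bigr)=e^{-\Omega(y)}.
\]
Take $y=\frac C2|Z'|\log(eN/|Z'|)$ with $C$ large. A union bound then covers all $t$ and $x$, all $Z'=Z\neq\emptyset$, and all singletons $Z'$ with $Z=\emptyset$. The same holds with edges reversed. Now take $x\in\Gamma^Z_t$. For $Z=\emptyset$, any other strong component avoids $B^-$ or $B^+$, which gives (b). For $Z\neq\emptyset$, a vertex of $\Gamma_t$ outside $B^-$ reaches $Z$ in $D_t-B^-$, and dually for $B^+$. This gives (c).
\end{proof}

On $\calE$ we have $\Gamma_t^Z\subseteq\Gamma_t\subseteq\Gamma_{t+1}$. Moreover, with $h=C\log(eN)$, each $\Gamma_t$ is $h$-robust and $|\Gamma_{t+1}\setminus\Gamma_t|\leq h$.

We shall use the following estimate three times. Let $\Sigma$ be a fixed graph on a set $Z\subseteq[t]$ with $|Z|\leq\gamma N$, in which $k$ vertices are marked $-$ or $+$. Say that $\Sigma$ \emph{occurs} if $\Sigma\subseteq D_t$, no vertex marked $-$ has an edge to $B^-$, and no vertex marked $+$ has an edge from $B^+$. Conditioning on $D_t-Z$ and using \eqref{eq:rho}, we get
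\begin{equation}\label{eq:occur}
\PP(\calE\text{ holds and }\Sigma\text{ occurs})\leq p^{|E(\Sigma)|}(\rho/tp)^k .
\end{equation}
On $\calE$, an edge from $\Gamma_t$ to $B^-$, or from $B^+$ to $\Gamma_t$, is an edge of $\Gamma_t$. Hence all but one of the vertices of a thin path of $\Gamma_t$ can be marked.

\begin{lem}\label{lem:sparse}
There is a $\gamma'\in(0,\gamma]$ such that, uniformly in $t_0\leq t\leq N$, the graph $\Gamma_t$ is $\gamma'N$-sparse with probability $1-O(1/N)$. The expected number of vertices on recycle loops of $\Gamma_t$ is $O(1)$. The number of recycle loops of $\Gamma_N$ converges in distribution to a Poisson variable with mean $\mu$.
\end{lem}
\begin{proof}
We sum \eqref{eq:occur} over all families of $y$ thin paths with $z=\lceil25y/24\rceil$ further edges between their ends. Each path contributes at most $2\sum_{l\geq1}t^lp^{l-1}(\rho/tp)^{l-1}=2t/(1-\rho)$. The total is at most
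\[
\sum_{1\leq y\leq\gamma'N}\frac1{y!}\Bigl(\frac{2t}{1-\rho}\Bigr)^y\binom{4y^2}{z}p^z
\leq\sum_{1\leq y\leq\gamma'N}C_1^y\,(y/N)^{\lceil y/24\rceil},
\]
where $C_1$ does not depend on $\gamma'$. For small $\gamma'$ this is $O(1/N)$.

On $\calE$, a recycle loop has at most $h$ vertices, by Lemma~\ref{lem:giant}(c) with $Z=\{w_1\}$. By \eqref{eq:occur}, the expected number of loops of length $k$ on $\calE$ is at most $2\rho^{k-1}$. This proves the second claim. It also reduces the third to loops of bounded length.

Fix finitely many disjoint cycles $(w_1,\ldots,w_k)$ of bounded length, with union $Z$, and condition on their presence. Since $\eps$ is arbitrary, w.h.p.\ $|B^\pm|=(\theta+o(1))N$. As in the previous proof, w.h.p.\ only $O(\log N)$ vertices are reached from $Z$ outside $B^+$. So w.h.p.\ none of them sends a further edge into $Z$, and dually for $B^-$. In that case a cycle is a recycle loop of $\Gamma_N$ with return edge $w_k\to w_1$ exactly when $w_1$ is its only vertex with an edge from $B^+$ and $w_k$ is its only vertex with an edge to $B^-$. Given $D_N-Z$, these conditions are independent, and they hold for one cycle with probability $\theta^2(1-\theta)^{2k-2}+o(1)$. The factorial moments therefore converge to those of a Poisson variable, and the total mean is $\sum_{k\geq2}d^k\theta^2(1-\theta)^{2k-2}=\mu$.
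\end{proof}

\subsection{Exposing one vertex}

When $1\in\Gamma_t$, take vertex $1$ as the input-output compartment and put
\[
Y_t=\delta(\Gamma_t)-b(\Gamma_t)\geq0 .
\]
The \emph{history} at time $t$ is the sequence of labelled graphs $\Gamma_{t_0},\ldots,\Gamma_t$. Let a history be increasing, and let $U$ be its last vertex set. Whether it occurs depends only on $D_t[U]$, on $D_t-U$, and on which vertices outside $U$ have an edge from $U$ or to $U$. Indeed, these data decide whether $U$ is a strong component of $D_t$. If it is, then no cycle of $D_t$ meets both $U$ and its complement.

Put $\eta=(2-d)/2$.

\begin{lem}\label{lem:up}
Let $t_0\leq t<N$. The probability that $\calE$ holds, $1\in\Gamma_t$, $m_t+1\leq(2-\eta)n_t$ and $Y_{t+1}>Y_t$ is $O(N^{-0.9})$. On $\calE$ we have $Y_{t+1}\leq Y_t+O(\log^2N)$ whenever $1\in\Gamma_t$.
\end{lem}
\begin{proof}
On $\calE$ there are at most $R=O(\log^2N)$ new edges, and each destroys at most one recycle loop. The dimension does not decrease, since the new weights can be set to zero. This proves the second claim.

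For the first, let $x=t+1$. We may assume that $x\in\Gamma_{t+1}$, as otherwise nothing changes. Let $\Delta^-$ be the set of other new vertices that do not reach $\Gamma_t$ in $D_t$, and $\Delta^+$ the set of those not reached from it. Every new vertex other than $x$ lies in one of these sets. There is a spanning in-tree on $\Delta^-\cup\{x\}$ and a spanning out-tree on $\Delta^+\cup\{x\}$, both with root $x$.

If $\Delta^-$ meets $\Delta^+$, the two trees contain a cycle through $x$. If they are disjoint but the new vertices span a further edge, take this edge and the tree paths joining its ends to $x$. In either case a graph occurs that has $k+1$ edges, the vertex $x$, and $k\leq h$ marked vertices. There are $O(k^2)$ possible marked shapes. By \eqref{eq:occur}, this has probability $O(p\sum_kk^2\rho^k)=O(1/N)$.

So assume that the new vertices span exactly the two trees, which meet only in $x$. In $\Gamma_{t+1}$, the vertices of $\Delta^-$ then have out-degree one and those of $\Delta^+$ have in-degree one. Condition on the history, on $D_{t+1}-\Gamma_t$, and on the numbers of in- and out-neighbours in $\Gamma_t$ of each outside vertex. These data determine the trees. By the observation on histories, the sets of neighbours in $\Gamma_t$ are independent and uniform. With probability $1-O(R^2/N)$, the endpoints of the new edges can thus be coupled with independent uniform vertices of $\Gamma_t$.

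Contracting the trees gives $\Gamma_t$ with one new vertex. By Proposition~\ref{prop:add} and repeated use of Lemma~\ref{lem:contract}, we have $\delta(\Gamma_{t+1})\leq\delta(\Gamma_t)$ with probability $1-N^{-1+o(1)}$. By Lemma~\ref{lem:sparse}, the probability that some endpoint lies on a recycle loop is $O(R/N)$. If none does, then $b(\Gamma_{t+1})\geq b(\Gamma_t)$.
\end{proof}

Let $d_1=(1+d)/2$ and $t_1=d_1N/d$, and assume $d_0<d_1$. Let $\gamma_1$ be the constant $\gamma'$ of Lemma~\ref{lem:sparse} for $d_1$ in place of $d_0$. Call a time $t\geq t_1$ \emph{good} if the history is increasing, $\gamma_1N\leq n_t\leq0.9t$, the graph $\Gamma_t$ is $\gamma_1N$-sparse, and its recycle loops avoid vertex $1$ and cover at most $N^{0.9}$ vertices. Each such time is good with probability $1-O(N^{-0.9})$. This follows from Lemmas~\ref{lem:giant} and~\ref{lem:sparse}, the bound $\theta(2)<0.8$, Markov's inequality, and symmetry among the vertices. Call $t$ \emph{active} if it is good, $1\in\Gamma_t$ and $Y_t>0$.

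\begin{lem}\label{lem:down}
There is an $\alpha>0$, depending on $d$ but not on $d_0$, such that $Y_{t+1}<Y_t$ with probability at least $\alpha$, given any history for which $t$ is active.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:drop}, at least $\gamma_1^2N^2/10$ pairs $(j,i)$ avoid the recycle loops and have the property stated there. Fix such a pair and one of the at least $N/20$ vertices $y\in[t]\setminus\Gamma_t$. Replacing all edges of $D_t$ at $y$ by the single edge $j\to y$ preserves the history, because the other strong components can only split. So, given the history, $j\to y$ is the only edge at $y$ with probability at least $p(1-p)^{2N}$. Independently, the only edges of $D_{t+1}$ at $x=t+1$ are $y\to x$ and $x\to i$ with probability at least $p^2(1-p)^{2N}$.

When both happen, $\Gamma_{t+1}$ is $\Gamma_t$ with the path $j\to y\to x\to i$, and $Y_{t+1}<Y_t$. These events are disjoint for distinct triples $(j,y,i)$. Summing their probabilities proves the lemma.
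\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $t_2=(t_1+N)/2$. Since $\theta(d_0)\to0$ as $d_0\to1$, we can use \eqref{eq:size} to fix $d_0$ such that w.h.p.
\[
m_{t_0}+1\leq\alpha(t_2-t_1)/2 .
\]
Apply \eqref{eq:size} at finitely many closely spaced values of $t/N$, and note that $n_t$ and $m_t$ are nondecreasing on $\calE$. It follows that w.h.p.\ $m_t+1\leq(2-\eta)n_t$ for all $t_0\leq t\leq N$.

\emph{Step 1: vertex $1$ is present from the start.} We claim that
\begin{equation}\label{eq:early}
\PP(1\in\Gamma_{t_0}\text{ and }Y_N>0)\to0 .
\end{equation}
By Lemma~\ref{lem:up} and Markov's inequality, w.h.p.\ the total increase of $Y$ is at most $N^{0.3}$, and at most $N^{0.3}$ times $t\geq t_1$ fail to be good. Also, w.h.p.\ the last $N^{1/2}$ times are all good and bring no increase. Now consider the interval $[t_1,t_2)$ and the interval of the last $N^{1/2}$ steps. By Lemma~\ref{lem:down} and Azuma's inequality, w.h.p.\ the number of decreases in each is at least $\alpha$ times its number of active times, up to an error of smaller order than its length.

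Assume all this, and let $1\in\Gamma_{t_0}$. If $Y$ were positive throughout $[t_1,t_2)$, it would decrease at least $\alpha(t_2-t_1)-o(N)$ times. This is impossible, because $Y_{t_0}\leq m_{t_0}+1$. So $Y$ vanishes at some time before $t_2$, and afterwards $Y\leq N^{0.3}$. If $Y_N>0$, then the last $N^{1/2}$ times are all active, and $Y$ decreases more than $N^{0.3}$ times without increasing. This is impossible as well, which proves \eqref{eq:early}.

\emph{Step 2: a typical input-output compartment.} Let $\mathcal B$ be the event that $D_N$ has a unique largest strong component, $1\in\Gamma_N$ and $Y_N>0$. We show that $\PP(\mathcal B)\to0$. Fix $d_*\in(1,d_0)$, put $t_*=d_*N/d$, and apply Lemma~\ref{lem:giant} with $d_*$ in place of $d_0$. For a large constant $L$, let $\mathcal A_L$ be the event that $D_N$ has paths of length at most $L$ from $1$ to $\Gamma_{t_*}$ and from $\Gamma_{t_*}$ to $1$.

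For some $1\leq l\leq L$, the set $Z$ of vertices of $\Gamma_N$ at distance exactly $l$ to $\Gamma_{t_*}$ has size at most $N/L$. By Lemma~\ref{lem:giant}(c), $\Gamma_N^Z$ misses only $O(N\log L/L)$ vertices of $\Gamma_N$. It therefore meets $\Gamma_{t_*}$, and so it contains no vertex at distance more than $l$. The same holds with edges reversed. By symmetry among the vertices of $[t_*]$,
\[
\PP(\mathcal B\setminus\mathcal A_L)=O(\log L/L)+o(1).
\]

Now permute the labels greater than $t_*$ uniformly at random. This preserves the distribution of $D_N$ and the event $\mathcal B\cap\mathcal A_L$. On that event, the two paths end up inside $[t_0]$ with probability at least $\pi_L=((t_0-t_*)/2N)^{2L}$, which is bounded away from zero. When they do, $1\in\Gamma_{t_0}$ unless the event of Lemma~\ref{lem:giant} fails. Hence $\pi_L\PP(\mathcal B\cap\mathcal A_L)\to0$ by \eqref{eq:early}. Letting $L\to\infty$ gives $\PP(\mathcal B)\to0$.

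By symmetry, the expected number of choices of input-output compartment in $\Gamma_N$ for which $\delta\neq b$ is $o(N)$. Since $n_N\geq\gamma N$ w.h.p., a uniformly chosen compartment has $\delta(G)=b(G)$ w.h.p. By Lemma~\ref{lem:sparse}, it w.h.p.\ lies on no recycle loop, and the probability that there are no recycle loops tends to $e^{-\mu}$. \qed

\section{Conclusions and future work}\label{sec:conclusions}

At every fixed edge density below two, the rank condition of \cite{MS,BD} almost always reduces to a search for recycle loops. For every graph, subdivision preserves the existence of an identifiable scaling reparametrization, and at most $\delta(G)$ subdivisions produce one.

Theorem~\ref{thm:main} is a classification of almost all graphs, not of all graphs. Other obstructions exist, such as the five-vertex example in \cite[\S3.3]{BD}, and the theorem shows that they are rare. It also leaves open the window $m=2n-o(n)$, where the length of the shortest cycle through compartment $1$ should matter.

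Our results concern local identifiability. Permuting the diagonal entries along a chain of compartments in series does not change $c$, so global identifiability usually fails. It would be interesting to know whether, for almost all graphs without recycle loops, finitely many explicit symmetries of this kind account for the whole generic fibre, up to scaling.

\newcommand{\etalchar}[1]{$^{#1}$}
\begin{thebibliography}{BGM{\etalchar{+}}23}

\bibitem[ACD{\etalchar{+}}24]{ACD}
S.~Ahmed, N.~Crepeau, P.R. Dessauer~Jr., A.~Edozie, O.~Garcia-Lopez, T.~Grimsley, J.~Lopez~Garcia, V.~Neri, and A.~Shiu.
Identifiability of directed-cycle and catenary linear compartment models.
arXiv:2412.05283, 2024.

\bibitem[B{\r{A}}70]{BA}
R.~Bellman and K.~{\r{A}}str\"om.
On structural identifiability.
{\em Math. Biosci.}, 7:329--339, 1970.

\bibitem[BD16]{BD}
J.A. Baaijens and J.~Draisma.
On the existence of identifiable reparametrizations for linear compartment models.
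{\em SIAM J. Appl. Math.}, 76(4):1577--1605, 2016. arXiv:1509.02551.

\bibitem[BGM{\etalchar{+}}23]{BGMSS}
C.~Bortner, E.~Gross, N.~Meshkat, A.~Shiu, and S.~Sullivant.
Identifiability of linear compartmental tree models and a general formula for input-output equations.
{\em Adv. in Appl. Math.}, 146, 2023.

\bibitem[BM22]{BM}
C.~Bortner and N.~Meshkat.
Identifiable paths and cycles in linear compartmental models.
{\em Bull. Math. Biol.}, 84, 2022.

\bibitem[CKL{\etalchar{+}}07]{CKL}
J.~Chen, R.D. Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram, and A.~Vetta.
(Almost) tight bounds and existence theorems for single-commodity confluent flows.
{\em J. ACM}, 54(4), 2007.

\bibitem[CTV06]{CTV}
K.P. Costello, T.~Tao, and V.~Vu.
Random symmetric matrices are almost surely nonsingular.
{\em Duke Math. J.}, 135(2):395--413, 2006.

\bibitem[GKSS23]{GKSS}
M.~Glasgow, M.~Kwan, A.~Sah, and M.~Sawhney.
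The exact rank of sparse random graphs.
arXiv:2303.05435, 2023.

\bibitem[Kar90]{Kar}
R.M. Karp.
The transitive closure of a random digraph.
{\em Random Structures Algorithms}, 1(1):73--93, 1990.

\bibitem[KS13]{KS}
M.~Krivelevich and B.~Sudakov.
The phase transition in random graphs: a simple proof.
{\em Random Structures Algorithms}, 43(2):131--138, 2013.

\bibitem[LNPR22]{LNPR}
A.~Lew, E.~Nevo, Y.~Peled, and O.E. Raz.
Sharp threshold for rigidity of random graphs.
arXiv:2202.09917, 2022.

\bibitem[MS14]{MS}
N.~Meshkat and S.~Sullivant.
Identifiable reparametrizations of linear compartment models.
{\em J. Symbolic Comput.}, 63:46--67, 2014.

\bibitem[MS25]{MSh}
N.~Meshkat and A.~Shiu.
Structural identifiability of compartmental models: recent progress and future directions.
arXiv:2507.04496, 2025.

\bibitem[MSE15]{MSE}
N.~Meshkat, S.~Sullivant, and M.~Eisenberg.
Identifiability results for several classes of linear compartment models.
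{\em Bull. Math. Biol.}, 77(8):1620--1651, 2015.

\bibitem[Pel26]{Pel}
Y.~Peled.
On the $d$-rigidity phase transition in random graphs.
arXiv:2605.25711, 2026.

\bibitem[PP16]{PP}
B.~Pittel and D.~Poole.
Asymptotic distribution of the numbers of vertices and arcs of the giant strong component in sparse random digraphs.
{\em Random Structures Algorithms}, 49(1):3--64, 2016.

\end{thebibliography}

\end{document}
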